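# Supersolvable line arrangements with few double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that a supersolvable arrangement of $n$ lines in characteristic zero has at least $n/2$ double points. We classify all such arrangements with at most $cn^2$ double points, for an absolute constant $c>0$. For large $n$ this raises Abe's bound to $n-1$ outside five explicit families and gives the exact minimum. For every $n$ we determine the cases of equality in Abe's bound. We also prove Jamison's conjecture on slopes for $k$ points that determine at most $(1+c)k$ slopes.

## 1. Introduction

An *arrangement* $\mathcal A$ is a set of $n$ lines in $\mathbb P^2_{\mathbb C}$, not all concurrent, and $n_2$ is its number of double points. An intersection point $p$ is *modular* if every other intersection point lies on a line of $\mathcal A$ through $p$. The arrangement is *supersolvable* if it has a modular point.

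An arrangement over any field of characteristic zero is defined over a finitely generated subfield, which embeds in $\mathbb C$. Our lower bounds therefore hold over all such fields.

### Previous results

Abe [1] proved that a supersolvable arrangement satisfies $n_2\ge n/2$, as conjectured by Anzis and Tohăneanu [3]. He also proved $n_2\ge\max(m,n-m)$, where $m$ is the multiplicity of a modular point. To my knowledge these are the best general bounds so far.

For real arrangements, equality was studied in [3]. Arrangements with several modular points were classified by Hanumanthu and Harbourne [8] and by Abe and Dimca [2].

Green and Tao [7] described all *real* arrangements with $n_2\le Kn$, up to $O(K)$ lines, when $K$ is at most a small power of $\log\log n$. Their proof uses the topology of the real plane. Over $\mathbb C$, Cohen [6] treated large arrangements with $n_2=0$, assuming that most of the dual points lie on a curve of bounded degree.

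### New results

Dualize so that a modular point $p$ becomes the line at infinity. The $k$ lines missing $p$ become a set $P\subset\mathbb C^2$. The $m\ge2$ lines through $p$ become a set $D\subset\mathbb C\cup\{\infty\}$ of slopes. Modularity says that $D$ contains every slope determined by two points of $P$. We call such a pair $(P,D)$ a *configuration*. Here $n=k+m$.

Let $\mu_N$ be the group of $N$th roots of unity. There are four *models*.

| model | $P$ | $D$ | $n$ | $n_2$ |
|---|---|---|---|---|
| $\mathcal B_N$, $N\ge3$ | $\{(\zeta,\zeta^{-1}):\zeta\in\mu_N\}$ | $-\mu_N$ | $2N$ | $n/2$ |
| $\mathcal B_N^+$, $N\ge 4$ even | the same and the origin | $-\mu_N$ | $2N+1$ | $3(n-1)/4$ |
| $\mathcal F_N$, $N\ge2$ | $\{(\zeta,0),(0,\zeta):\zeta\in\mu_N\}$ | $-\mu_N\cup\{0,\infty\}$ | $3N+2$ | $2(n-2)/3$ |
| $\mathcal F_N^+$, $N\ge2$ | the same and the origin | $-\mu_N\cup\{0,\infty\}$ | $3N+3$ | $n-3$ |

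The point set of $\mathcal B_N$ is a complex affine image of the regular $N$-gon, so $\mathcal B_N$ is Böröczky's example. The model $\mathcal F_N^+$ is the full monomial arrangement.

A *modification of size $h+g$* of a model is obtained by deleting $h$ nonzero points from $P$ and adding $g$ slopes to $D$. Let $\mathcal F_N^-$ be $\mathcal F_N$ with one point deleted. It has $n=3N+1$ and $n_2=n-2$.

**Theorem A.** *There is an absolute constant $c>0$ such that every supersolvable arrangement with $n_2\le cn^2$ satisfies one of the following.*

1. *All but at most $2n_2/n$ of its lines pass through a modular point.*
2. *It is projectively equivalent to a modification of a model, of size at most $4n_2/n$.*

Since $n_2\le\binom n2$ always holds, the range is optimal up to the value of $c$.

**Theorem B.** *For $n\ge n_0$, every supersolvable arrangement of $n$ lines satisfies*
$$n_2\ge n-1,$$
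*unless it is projectively equivalent to some $\mathcal B_N$, $\mathcal B_N^+$, $\mathcal F_N$, $\mathcal F_N^+$ or $\mathcal F_N^-$. Consequently, for large $n$,*
$$
\min n_2=\begin{cases}
n/2 & n \text{ even},\\
2(n-2)/3 & n\equiv5,11 \pmod{12},\\
3(n-1)/4 & n\equiv 1,9 \pmod{12},\\
n-3 & n\equiv 3\pmod{12},\\
n-2 & n\equiv 7\pmod{12}.
\end{cases}
$$

Near-pencils ($k=1$) attain the value $n-1$. The next theorem has no size restriction.

**Theorem C.** *A configuration with $m\ge3$ has $n_2=n-m$ if and only if it is affinely equivalent to some $\mathcal B_N$ or $\mathcal F_N$. A supersolvable arrangement has $n_2=n/2$ if and only if it is projectively equivalent to some $\mathcal B_N$.*

Jamison [10] conjectured that if $k$ real points, no three collinear, determine $m\le 2k-O(1)$ slopes, then they are vertices of an affinely regular $m$-gon. He proved the case $m=k$, and Pilatte [14] proved the case $m=k+1$, $k\ge7$. The Green–Tao theorem applies only when $m-k$ is at most a small power of $\log\log k$.

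**Theorem D.** *There is an absolute constant $c>0$ with the following property. If $k\ge3$ points of $\mathbb R^2$ or $\mathbb C^2$, no three collinear, determine exactly $m\le(1+c)k$ slopes, then they are affinely equivalent to $k$ vertices of a regular $m$-gon.*

I have not computed $c$ or $n_0$.

The proof of Theorem A has two cases. When $k$ is close to $m$, a form of Segre's lemma of tangents lifts most of the lines to almost disjoint curves on a double plane. The logarithmic Miyaoka–Yau inequality then forces the branch curve to be a conic. When $k$ is substantially larger than $m$, an additive analogue of Segre's lemma forces most of $P$ onto two lines.

### Results used

Besides standard surface theory [4], we use three theorems.

* **Logarithmic Miyaoka–Yau inequality** ([13, Theorem 1.1], [12, Theorem 0.1]). Let $C$ be a smooth, possibly disconnected, curve on a smooth complex projective surface $Y$. If a positive multiple of $K_Y+C$ is effective, then $(K_Y+C)^2\le3\,(c_2(Y)-\chi_{\rm top}(C))$.
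* **Complex Szemerédi–Trotter theorem** [16, 17]. For $k$ points of $\mathbb C^2$ and $r\ge2$, the number of lines containing at least $r$ of the points is $O(k^2/r^3+k/r)$.
* **Torsion points on curves** [5, 11]. An irreducible curve in $(\mathbb C^*)^2$ that is not defined by a binomial has at most $22V$ torsion points, where $V$ is the area of its Newton polygon. In particular, a nonconstant rational function of degree at most $2$ that maps more than $44$ roots of unity to roots of unity has the form $\lambda z^j$.

## 2. Two reciprocity laws

Let $(P,D)$ be a configuration with points $P_i=(a_i,b_i)$. After a linear change of coordinates we may assume $\infty\notin D$, so that the $a_i$ are distinct. Put
$$\ell_i(x)=a_ix-b_i,\qquad f(x)=\prod_{d\in D}(x-d),\qquad e=k-m .$$
Then $\ell_i-\ell_j=(a_i-a_j)(x-d)$, where $d$ is the slope of $P_iP_j$. The arrangement consists of the lines $H_i:y=\ell_i(x)$ and the lines $x=d$ for $d\in D$.

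Let $r_i(d)$ be the number of points of $P$ on the line through $P_i$ with slope $d$. Put
$$t_i=\#\{d\in D:r_i(d)=1\},\qquad u_i=\sum_{d\in D}\max(r_i(d)-2,0).$$
Then $n_2=\sum t_i$ if $m\ge3$, and $n_2=1+\sum t_i$ if $m=2$. Since $\sum_d(r_i(d)-1)=k-1$, we have
$$u_i=t_i+e-1,\qquad\text{and in particular}\qquad t_i\ge m-k+1. \tag{1}$$

Call a pair $\{i,j\}$ *simple* if the line $P_iP_j$ contains no third point of $P$. The first law is a form of Segre's lemma of tangents [15].

**Lemma 1.** *The function $T_i=f/\prod_{j\ne i}(\ell_i-\ell_j)$ has order $2-r_i(d)$ at each $d\in D$. It is a quotient $L_i/M_i$ of coprime polynomials of degrees $t_i$ and $u_i$. If $\{i,j\}$ is simple with slope $d$, then $T_i(d)=-T_j(d)\in\mathbb C^*$.*

*Proof.* The orders and degrees follow from the definition. For a simple pair,
$$T_i(d)=\frac{f'(d)}{(a_i-a_j)\prod_{h\ne i,j}(\ell_i(d)-\ell_h(d))},$$
and $\ell_i(d)=\ell_j(d)$. ∎

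For $d\in D$ put $s_d(x)=\sum_{d'\in D\setminus\{d\}}1/(x-d')$ and $\sigma(d)=2s_d(d)$.

**Lemma 2.** *Let $k\ge2$. There are $\omega_1,\dots,\omega_k\in\mathbb C(x)$ with the following properties.*

(a) *$\omega_i=\sum_{d:\,r_i(d)=1}c_{id}/(x-d)$ for constants with $\sum_dc_{id}=m-1$. In particular $t_i\ge1$.*

(b) *If $P_iP_j$ has slope $d$, then $\omega_i(d)+\omega_j(d)=\sigma(d)$.*

(c) *If $r_i(d)\ge3$, then $\omega_i-s_d$ vanishes at $d$ to order at least $r_i(d)-2$.*

(d) *If $P$ is not collinear, then $k\le2m-3$, and no function occurs more than $m-2$ times among the $\omega_i$.*

The inequality $t_i\ge1$ is due to Abe [1], and the bound $k\le 2m-3$ appears in [2]. The proof below recovers both.

*Proof.* Let
$$v(x,y)=\sum_ia_i\prod_{j\ne i}\frac{y-\ell_j}{\ell_i-\ell_j}\in\mathbb C(x)[y].$$
This is the unique polynomial of degree less than $k$ in $y$ with $v(x,\ell_i)=a_i$ for all $i$. Its coefficients are regular on $\mathbb C\setminus D$. Define
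$$\omega_i=f'/f-v_y(x,\ell_i).$$

Fix $d\in D$ and let $O=\mathbb C[x]_{(x-d)}$. Partition the indices into blocks $J$ according to the value $y_J=\ell_j(d)$. The monic polynomials $R_J=\prod_{j\in J}(y-\ell_j)$ are pairwise comaximal in $O[y]$. Hence some polynomial in $O[y]$ of degree less than $k$ is congruent to $y-y_J$ modulo $R_J$ for every $J$. Its value at $y=\ell_j$ is $a_j(x-d)$, so it equals $(x-d)v$. Thus
$$(x-d)v=y-y_J+U_JR_J,\qquad U_J\in O[y]. \tag{2}$$
Differentiating in $y$ gives, for $i\in J$,
$$\omega_i-s_d=-(x-d)^{|J|-2}\,U_J(x,\ell_i)\prod_{j\in J\setminus\{i\}}(a_i-a_j).$$
This proves (c), and it proves (b) when $|J|\ge3$. When $J=\{i,j\}$, the value of the right side at $d$ changes sign on exchanging $i$ and $j$, which completes (b). The formula also shows that $\omega_i$ has at most a simple pole at $d$, and no pole if $|J|\ge2$.

The polynomial $z\mapsto v(x,xz)$ takes the value $a_i$ at $z=a_i-b_i/x$. As $x\to\infty$ it therefore tends coefficientwise to $z$. Hence $xv_y(x,\ell_i)\to1$ and $x\omega_i\to m-1$. This proves (a).

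For (d), write $v=\sum_h v_h(x)y^h$. By (2), each $fv_h$ is a polynomial. Also $x^hv_h\to0$ for $h\ge2$, so $v_h=0$ for $h\ge m$. If $\deg_yv\le1$, then $(a_i-a_j)/(\ell_i-\ell_j)=v_1$ for all $i\neq j$, so $P$ is collinear. Otherwise $\rho=\deg_yv$ satisfies $2\le\rho\le m-1$.

The polynomial $v_x+vv_y$ then has degree exactly $2\rho-1$ in $y$. Differentiating $v(x,\ell_i)=a_i$ shows that it vanishes at every $y=\ell_i$. So $k\le2m-3$. Finally, $v_y$ has degree between $1$ and $m-2$ in $y$, so it takes any given value at no more than $m-2$ of the $\ell_i$. ∎

We also need a standard fact about very small sumsets.

**Lemma 3.** *Let $X,Y,Z$ be nonempty finite subsets of an abelian group.*

(a) *If $|X+Y|\le|X|=|Y|$, then $X$ and $Y$ are cosets of one finite subgroup.*

(b) *Consider a sequence of such triples with $|X|,|Y|\to\infty$ and $|X|,|Y|\ge(1-o(1))|Z|$. Suppose that each translate $X+y$ ($y\in Y$) and $x+Y$ ($x\in X$) has at most one element outside $Z$. Then eventually $X$ and $Y$ lie in cosets of one finite subgroup $\Gamma$, and $|\Gamma|\sim|X|\sim|Y|\sim|Z|$.*

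*Proof.* (a) The sets $X+y$ coincide. So $Y-Y$ lies in the stabilizer of $X$, whose order is at most $|X|=|Y|$. The claim follows.

(b) The hypotheses give $|X|\sim|Y|\sim|Z|$. For $z\in Y-Y$ we have
$$|X\cap(X+z)|\ge2(|X|-1)-|Z|=(1-o(1))|X|.$$
So $Y-Y\subset X-X$, and by symmetry these are the same set $\Gamma$. For $z,z'\in\Gamma$, the sets $X+z$ and $X+z'$ each cover more than half of $X$. They therefore meet, so $z-z'\in\Gamma$. Thus $\Gamma$ is a subgroup. Each of its elements is a difference of elements of $X$ in $(1-o(1))|X|$ ways, so $|\Gamma|\sim|X|$. ∎

Up to affine equivalence there are four kinds of smooth conics and pairs of lines. Their chords have the following slopes.

| curve | two points | slope | group |
|---|---|---|---|
| hyperbola | $(z,1/z),\ (z',1/z')$ | $-1/(zz')$ | $\mathbb C^*$ |
| parabola | $(z,z^2),\ (z',z'^2)$ | $z+z'$ | $\mathbb C$ |
| two axes | $(z,0),\ (0,z')$ | $-z'/z$ | $\mathbb C^*$ |
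| parallel lines | $(0,z),\ (1,z')$ | $z'-z$ | $\mathbb C$ |

In the first two rows, $z=z'$ gives the slope of the tangent. The group $\mathbb C$ has no nontrivial finite subgroup, and the finite subgroups of $\mathbb C^*$ are the $\mu_N$.

## 3. Almost disjoint curves on a double plane

The next lemma follows Miyaoka's method [13] for bounding disjoint rational curves. The use of Riemann–Roch when the adjoint divisor is not effective is as in Hao [9].

**Lemma 4.** *Let $Y$ be a smooth connected projective surface with canonical class $K$, second Betti number $b_2$ and irregularity $q$. Let $C$ be a disjoint union of $l$ smooth rational curves of negative self-intersection. If $h^0(-K-C)=0$, then $-C^2\le4b_2+9q$.*

*Proof.* The components of $C$ are independent in cohomology, so $l\le b_2$. With $\chi=\chi(\mathcal O_Y)$ we have
$$K\cdot C=-C^2-2l,\qquad K^2=12\chi-c_2,\qquad c_2=2-4q+b_2,\qquad\chi\ge1-q.$$

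If $h^0(2K+C)>0$, then $2(K+C)$ is effective. The logarithmic Miyaoka–Yau inequality gives $K^2-C^2-4l\le3(c_2-2l)$. Hence $-C^2\le4c_2-12\chi\le4b_2$.

Otherwise $h^0(2K+C)=0$, and $h^2(2K+C)=0$ by Serre duality. Riemann–Roch gives $\chi+K^2+K\cdot C-l\le0$. Hence $-C^2\le3l+c_2-13\chi\le4b_2+9q$. ∎

**Proposition 5.** *Let $\eta=10^{-6}$ and let $H_1,\dots,H_\nu\subset\mathbb P^2$ be distinct lines, where $\nu\ge1/\eta$. Let $\Delta$ be a squarefree form of degree $2\delta$, where $0\le\delta\le\eta\nu$. Suppose that $\Delta|_{H_i}=w_i^2$ with $0\ne w_i\in H^0(H_i,\mathcal O(\delta))$ for each $i$. Suppose also that*
$$w_i=-w_j\ne0\quad\text{at }H_i\cap H_j$$
*for all but at most $\eta\nu^2$ pairs $\{i,j\}$. Then $\Delta=0$ is a smooth conic tangent to every $H_i$.*

*Proof.* Call the pairs where the displayed condition fails *exceptional*.

If $\delta=0$, the $w_i$ take at most two values, so at least $\nu^2/4-\nu/2$ pairs are exceptional. If $\Delta=0$ is a pair of lines, every $H_i$ passes through their common point, so every pair is exceptional. Both are impossible. It remains to rule out $\delta\ge2$.

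*The surface.* Take the canonical resolution $Y$ of the double plane $w^2=\Delta$ [4, III.7 and V.22]. It is a double cover $\pi:Y\to W$, where $W$ is obtained from $\mathbb P^2$ by successively blowing up singular points of the branch curve. All the centres lie over $\Delta=0$.

Let $m_j\ge2$ be the multiplicity of the current branch curve at the $j$th centre, and put $g_j=\lfloor m_j/2\rfloor-1\ge0$. Let $E_j$ be the total exceptional classes and $H$ the class of a line. The standard formulas are
$$K_Y=\pi^*\Big((\delta-3)H-\sum g_jE_j\Big),\qquad
\chi(\mathcal O_Y)=2+\tfrac12\delta(\delta-3)-\tfrac12\sum g_j(g_j+1).$$
Noether's formula gives
$$c_2(Y)=4\delta^2-6\delta+6-\sum(4g_j^2+6g_j).$$

The preimage $\Lambda$ of a general line is a smooth connected curve of genus $\delta-1$. It is nef and big, so $H^1(Y,\mathcal O(-\Lambda))=0$ and hence $q(Y)\le\delta-1$. From $0\le b_2=c_2-2+4q$ we obtain
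$$b_2(Y)\le4\delta^2,\qquad\sum g_j^2\le\delta^2. \tag{3}$$

*The curves.* Let $C_i\subset Y$ be the strict transform of the graph $w=w_i$ over $H_i$. The map $C_i\to H_i$ is finite and birational, hence an isomorphism. Let $\widetilde H_i\subset W$ be the strict transform of $H_i$. By adjunction,
$$-C_i^2=\delta-1-\sum_jg_j\,(E_j\cdot\widetilde H_i),\qquad E_j\cdot\widetilde H_i\in\{0,1\}. \tag{4}$$

Put $\nu_j=\sum_iE_j\cdot\widetilde H_i$. Two distinct lines share at most one centre, and if they share one, their pair is exceptional. So $\sum_j\nu_j(\nu_j-1)\le2\eta\nu^2$. By (3) and Cauchy–Schwarz,
$$\sum_jg_j\nu_j\le\sum_jg_j+\sum_jg_j\max(\nu_j-1,0)\le\delta^2+\sqrt{2\eta}\,\delta\nu\le\delta\nu/8.$$
Thus the sum in (4) is at most $\delta/4$ for at least $\nu/2$ indices $i$. Since $\delta\ge2$, these indices satisfy $-C_i^2\ge\delta/4$.

*The contradiction.* Choose $l=200\delta$ of these indices uniformly at random. The expected number of exceptional pairs among them is at most $\eta\nu^2(2l/\nu)^2\le\delta^2$. Fix a choice with at most $\delta^2$ exceptional pairs.

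The two curves of a nonexceptional pair are disjoint. Those of an exceptional pair meet at most once and transversally, because they map isomorphically onto distinct lines. Blow up all intersection points of the chosen curves. We obtain a surface with $b_2\le5\delta^2$ and $q\le\delta$. On it the chosen curves are disjoint, and their union $C$ has $-C^2\ge l\delta/4=50\delta^2$.

The intersection number of $K+C$ with the nef pullback of $\Lambda$ is $2(\delta-3)+l>0$. Hence $h^0(-K-C)=0$. Lemma 4 gives $50\delta^2\le20\delta^2+9\delta$, which is false. ∎

## 4. Proof of Theorem A

We prove the following affine version.

**Theorem A′.** *There is $c>0$ such that every configuration with $P$ noncollinear, $k>n/4$ and $n_2\le cn^2$ is affinely equivalent to a modification of a model, of size at most $4n_2/n$.*

To deduce Theorem A, take $c<1/12$ and choose a modular point of largest multiplicity. If $k\le n/4$, then (1) gives $n_2\ge kn/2$, which is alternative 1.

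Suppose $k>n/4$ and $P$ is collinear. Then $m\ge k+1$: this is trivial for $k=1$, and for $k\ge2$ the lines $H_i$ meet in a modular point of multiplicity $k+1$. So $n_2\ge k(m-1)\ge n(n-1)/8>cn^2$, a contradiction. In the remaining case Theorem A′ applies.

Now suppose that Theorem A′ is false. Then there is a sequence of counterexamples with $n_2=o(n^2)$. Since $n_2\ge1$, we have $n\to\infty$. All assertions below concern sufficiently late members of this sequence.

Put $t=\lceil\sqrt{n_2}\,\rceil=o(k)$. Call $i$ *good* if $t_i\le t$, and let $G$ be the set of good indices. At most $t$ indices are not good. By (1), $e\ge1-t$. After passing to a subsequence, either $e=o(k)$, or $e\ge\varepsilon k$ for a fixed $\varepsilon>0$. In each case we first prove:

> $(\ast)$ After an affine transformation, $P$ contains all but $o(N)$ of the points of $\mathcal B_N$ or of $\mathcal F_N$, for some $N\sim m$.

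### 4.1. The case $e=o(k)$

Put $s=t+|e|=o(k)$. For good $i$ we have $t_i,u_i\le s$. So $i$ belongs to at most $2u_i\le2s$ nonsimple pairs. The simple pairs containing $i$ have distinct slopes.

We interpolate the functions $T_i^2$ by one rational function, in the style of Berlekamp–Welch decoding. For $A,B\in\mathbb C[x,y]$ of degree at most $10s$ and $i\in G$, put
$$F_i(x)=B(x,\ell_i)L_i^2-A(x,\ell_i)M_i^2 .$$
This polynomial has degree at most $12s$. If $\{i,j\}\subset G$ is simple with slope $d$, Lemma 1 shows that
$$F_i(d)=0\iff F_j(d)=0. \tag{5}$$

Impose the linear conditions $F_i=0$ on $(A,B)$, one good index at a time. After $j$ indices, (5) gives at least $j-2s$ prescribed zeros of the next polynomial. Making it vanish costs at most $\max(14s+1-j,0)$ further conditions. The total number of conditions is therefore at most
$$\tfrac12(14s+1)(14s+2)<(10s+1)(10s+2).$$
The right side is the number of unknowns. So some $(A,B)\ne(0,0)$ has $F_i=0$ for all $i\in G$.

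Divide $A$ and $B$ by their greatest common divisor. The identity $F_i=0$ survives for all but at most $10s$ good indices. For each remaining good index, (5) gives at least $|G|-12s>12s$ zeros of $F_i$, so the identity survives there too.

If one of $A,B$ vanished identically on a good line $H_i$, both would. Since they are now coprime, neither does.

Homogenize $A$ and $B$ to coprime forms of degree $\max(\deg A,\deg B)$. Write $AB=\Delta S^2$, with $\Delta$ squarefree of degree $2\delta\le20s$. For $i\in G$ put
$$w_i=T_i\cdot(B/S)|_{H_i}.$$
This is a nonzero rational section of $\mathcal O_{H_i}(\delta)$ whose square is $\Delta|_{H_i}$. It is therefore regular.

Let $\{i,j\}\subset G$ be simple, and suppose that $H_i\cap H_j$ is not a common zero of $A$ and $B$. Since $T_i$ is finite and nonzero at this point, neither $A$ nor $B$ vanishes there. Lemma 1 then gives $w_i=-w_j\ne0$ there.

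Distinct simple pairs have distinct intersection points, and $A,B$ have at most $100s^2$ common zeros. So at most $sk+100s^2=o(k^2)$ pairs in $G$ are exceptional. By Proposition 5, the good lines are tangent to a smooth conic. Dually, the good points lie on a smooth conic.

These $|G|\sim m$ points determine at most $m$ slopes. By the slope table and Lemma 3(b), the conic is a hyperbola, and the parameters of the good points fill all but $o(N)$ of a coset of $\mu_N$, with $N\sim m$. Rescaling the coordinates gives $(\ast)$.

### 4.2. The case $e\ge\varepsilon k$

Here $m<k\le2m$, by Lemma 2(d). Constants in this subsection may depend on $\varepsilon$.

Let $\Omega=\{\omega_i:i\in G\}$, and partition $G$ into the *classes* $G_\alpha=\{i\in G:\omega_i=\alpha\}$ for $\alpha\in\Omega$. Lemma 2(a) gives the following bound.

> (Z) A nonzero linear combination of at most four elements of $\Omega$ has at most $4t$ zeros, counted with multiplicity.

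**Step 1: some class has at least $\lambda k$ elements, for a constant $\lambda>0$.**

For a line $\Lambda$ spanned by $P$, let $|\Lambda|$ be the number of points of $P$ on it. By (1) and $t_i\ge1$,
$$\sum_\Lambda|\Lambda|(|\Lambda|-2)=\sum_iu_i\ge\varepsilon k^2 .$$
By the Szemerédi–Trotter theorem and dyadic summation, the lines with $R<|\Lambda|\le k/R$ contribute $O(k^2/R)$. Fix a constant $R$ for which they contribute at most $\varepsilon k^2/2$.

Suppose some line has more than $k/R$ points. By Lemma 2(c) and (Z), its good points all lie in one class. That class has at least $k/R-t$ elements, as required.

Otherwise, the lines with $3\le|\Lambda|\le R$ contribute at least $\varepsilon k^2/2$. Put $Z_i=\{d:r_i(d)\ge3\}$. Then
$$\sum_{i\in G}|Z_i|\ge\frac{\varepsilon k^2}{2R}-tm\ge\theta k^2$$
for a constant $\theta>0$. Since $m<k$, Cauchy–Schwarz gives
$$\sum_{i,j\in G}|Z_i\cap Z_j|\ge\theta^2k^3.$$
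By Lemma 2(c), $\omega_i-\omega_j$ vanishes on $Z_i\cap Z_j$. So by (Z), pairs from different classes contribute at most $4tk^2=o(k^3)$. Pairs from the same class contribute at most $k^2\max_\alpha|G_\alpha|$. This proves Step 1.

Fix $\alpha$ with $|G_\alpha|\ge\lambda k$.

**Step 2: $|\Omega|$ is bounded.**

For $\gamma\in\Omega+\Omega$ put
$$D_\gamma=\{d\in D:\gamma\text{ is regular at }d\text{ and }\gamma(d)=\sigma(d)\}.$$
For distinct good $i,j$, the slope of $P_iP_j$ lies in $D_{\omega_i+\omega_j}$, by Lemma 2(b). By (Z),
$$|D_\gamma\cap D_{\gamma'}|\le4t\qquad(\gamma\ne\gamma'). \tag{6}$$

Let $\beta\in\Omega\setminus\{\alpha\}$ and $j\in G_\beta$. Let $E\subset D_{\alpha+\beta}$ be the set of slopes from $P_j$ to the points of $G_\alpha$. At each $d\in E$, the function $\alpha-\beta$ has order at least $r_j(d)-2$. Hence
$$|G_\alpha|\le\sum_{d\in E}(r_j(d)-1)\le|E|+4t,$$
and so
$$|D_{\alpha+\beta}|\ge\lambda k/2\qquad(\beta\ne\alpha). \tag{7}$$
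If there were $\lceil4/\lambda\rceil$ such $\beta$, then (6) and (7) would give $m\ge2k-o(k)$, which is false. So $|\Omega|=O(1)$.

**Step 3: there are exactly two classes.**

Let $\bar\omega$ be the average of the elements of the set $\Omega$. We claim that
$$|D_\gamma|=o(k)\qquad\text{for all }\gamma\in\Omega+\Omega\text{ with }\gamma\ne2\bar\omega. \tag{8}$$
For such $\gamma$, the sets $\gamma-\Omega$ and $\Omega$ have the same size and different averages. So some good $i$ has $\gamma-\omega_i\notin\Omega$. All but at most $2t$ slopes in $D$ join $P_i$ to another good point, and these slopes lie in $\bigcup_{\beta\in\Omega}D_{\omega_i+\beta}$. By (6), $|D_\gamma|\le2t+4t|\Omega|$. This proves (8).

By (7) and (8), every $\beta\ne\alpha$ in $\Omega$ equals $2\bar\omega-\alpha$. So $|\Omega|\le2$. Since $|G|\ge k-t>m-2$, Lemma 2(d) excludes $|\Omega|=1$. Thus $\Omega=\{\alpha,\beta\}$ with $\alpha\ne\beta$.

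**Step 4: each class is collinear.**

By (8), $D_{2\alpha}$ and $D_{2\beta}$ have size $o(k)$. So each class determines only $o(k)$ slopes. Each good point is therefore joined to the other class by at least $m-o(k)$ slopes. In particular, both classes have at least $(1-o(1))m$ points.

Lemma 2(d), applied to a class with its own set of slopes, now shows that the class is collinear. The two lines are distinct, because many slopes join the two classes.

Disregard the common point of the two lines, if there is one, and apply the slope table and Lemma 3(b). The lines cannot be parallel. Taking them as axes, the two classes fill all but $o(N)$ of two cosets of $\mu_N$, with $N\sim m$. Rescaling the axes gives $(\ast)$.

### 4.3. From approximate to exact structure

Assume $(\ast)$. Each slope of the model is determined by at least $N/2-1$ disjoint pairs of model points. So $D$ contains every slope of the model, together with $g=o(N)$ others. Let $(a,b)$ be any point of $P$.

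*The model $\mathcal B_N$.* The slope from $(a,b)$ to $(z,1/z)$ is $-\rho(z)$, where
$$\rho(z)=\frac{bz-1}{z(z-a)}.$$
This function is nonconstant and at most two-to-one. So $\rho(\zeta)\in\mu_N$ for all but $o(N)$ elements $\zeta\in\mu_N$. By the theorem on torsion points, $\rho$ is a monomial.

If $ab=1$, then $\rho=b/z$. So $b\in\mu_N$, and $(a,b)$ is a model point. If $ab\ne1$, the fraction is reduced, which forces $a=b=0$. Then $\rho=-z^{-2}$, so $N$ is even.

*The model $\mathcal F_N$.* If $b\ne0$, the slope from $(a,b)$ to $(z,0)$ is $-b/(z-a)$. The same argument gives $a=0$ and $b\in\mu_N$. Symmetrically, $a\ne0$ implies $b=0$ and $a\in\mu_N$. So $(a,b)$ is a model point or the origin.

Thus $(P,D)$ is a modification of one of the four models, with $h=o(N)$ points deleted and $g$ slopes added. Direct counting gives the numbers $t_i$.

* In a modification of $\mathcal B_N$, every point has $t_i=1+h+g$.
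* In a modification of $\mathcal B_N^+$, a nonzero point has $t_i=1+h+g$, or $t_i=h+g$ if its antipode was deleted. The origin has $t_i\ge N/2$.
* In a modification of $\mathcal F_N$ or $\mathcal F_N^+$, let $h_1$ and $h_2$ points be deleted from the first and second axes. Nonzero points on the first axis have $t_i=1+h_2+g$, and those on the second have $t_i=1+h_1+g$. The origin, if present, has $t_i=N+g$.

In the first two cases, $(1/2-o(1))n$ nonzero points remain. In the third, $(1/3-o(1))n$ remain on each axis. In all cases $n_2\ge(h+g)n/4$.

So the late members of our sequence are not counterexamples. This contradiction proves Theorems A′ and A. ∎

## 5. Proof of Theorem B

Let $n$ be large and $n_2\le n-2$, so that Theorem A applies. Alternative 1 would give $k=1$ and $n_2=n-1$. So the arrangement is a modification of size $h+g\le3$, and we use the counts in §4.3.

* For $\mathcal B_N$, we have $n=2N-h+g$ and $n_2=(N-h)(1+h+g)$. This equals $n-1$ if $h+g=1$, and it is at least $3N-O(1)$ if $h+g\ge2$. So $h=g=0$.
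* For $\mathcal B_N^+$, we have $n=2N+O(1)$. If $h+g\ge1$, then $n_2\ge5N/2-O(1)$. So $h=g=0$.
* For $\mathcal F_N$, we have $n=3N+O(1)$ and $n_2=(2+h+2g)N+O(1)$. So $g=0$ and $h\le1$.
* For $\mathcal F_N^+$, we have $n=3N+O(1)$ and $n_2=(3+h+2g)N+O(1)$. So $h=g=0$.

This leaves exactly the five listed families. In increasing order of $n_2$ they are $\mathcal B_N$, $\mathcal F_N$, $\mathcal B_N^+$, $\mathcal F_N^+$ and $\mathcal F_N^-$. They occur, respectively, when $n\equiv0\pmod 2$, $n\equiv2\pmod 3$, $n\equiv1\pmod4$, $n\equiv0\pmod3$ and $n\equiv1\pmod3$. The formula for the minimum follows. ∎

## 6. Proof of Theorem C

In $\mathcal B_N$ and $\mathcal F_N$, every $t_i$ equals $1$. Conversely, let $m\ge3$ and $n_2=k$. Then $P$ is not collinear, since otherwise $t_i\ge m-1\ge2$ for all $i$. By Lemma 2(a), every $t_i$ equals $1$. So $u_i=e\ge0$ by (1). Let $\tau_i$ be the unique slope in $D$ with $r_i(\tau_i)=1$.

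**The case $e=0$.** Here we follow Segre's classical argument. All pairs are simple, and $T_i$ is a linear polynomial with root $\tau_i$. By Lemma 1, the $T_i^2$ glue to a section of $\mathcal O(2)$ on the nodal curve $\bigcup H_i$, and this section is nonzero at the nodes. It extends to a quadratic form $\Delta$, because $H^1(\mathbb P^2,\mathcal O(2-k))=0$.

If $\Delta=w^2$, then $T_i=\pm w|_{H_i}$ with pairwise opposite signs, which is impossible for $k\ge3$. If $\Delta=0$ were two distinct lines, every $H_i$ would pass through their common point. So $\Delta=0$ is a smooth conic, tangent to $H_i$ at $x=\tau_i$.

Dually, $P$ lies on a smooth conic whose tangent at $P_i$ has slope $\tau_i\in D$. The chords and tangents of $P$ thus have at most $m=k$ slopes altogether. The slope table and Lemma 3(a) show that $(P,D)$ is affinely equivalent to $\mathcal B_k$.

**The case $e\ge1$.** We have $\omega_i=(m-1)/(x-\tau_i)$, so the value of $\omega_i$ at any one regular point in $\mathbb C$ determines it. Partition $P$ into classes according to $\omega_i$. Lemma 2(b) gives:

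> $(\dagger)$ Suppose $P_iP_j$ has slope $d$ and $P_{i'}$ is in the class of $P_i$. Then the line of slope $d$ through $P_{i'}$ contains another point of $P$, and every such point is in the class of $P_j$.

By Lemma 2(c), any three collinear points lie in one class. Since $u_i\ge1$, each class has at least three points. Consider a class together with its own set of slopes. By $(\dagger)$, every line through one of its points with one of these slopes contains a second point of the class. By Lemma 2(a), the class can have only one slope.

So the classes are exactly the point sets of the lines containing at least three points of $P$. Each has $r=e+2$ points, because $u_i=e$. There are at least two classes.

Let $Q,Q'$ be two classes. Let $d_0,d_0'$ be the slopes of their lines, and let $\tau\ne\tau'$ be their values of $\tau_i$. The two lines share no point of $P$, and by $(\dagger)$ only $r$ slopes join $Q$ to $Q'$. By the slope table and Lemma 3(a), the lines are not parallel, and after a translation
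$$Q=\mu_r\cdot(a,ad_0),\qquad Q'=\mu_r\cdot(a',a'd_0').$$

Let $P_i=\zeta(a,ad_0)$ and $P_j=\xi(a',a'd_0')$. The product of $a_i-a_h$ over the other points $P_h$ of $Q$ is $ra^{r-1}\zeta^{-1}$, and similarly for $Q'$. Comparing leading coefficients at the poles in the definitions of $T_i$ and $T_j$ gives
$$T_i=\kappa\,\zeta\,\frac{x-\tau}{(x-d_0)^{r-2}},\qquad T_j=\kappa'\,\xi\,\frac{x-\tau'}{(x-d_0')^{r-2}},$$
with nonzero constants $\kappa,\kappa'$ independent of $\zeta,\xi$.

Put $\psi(x)=(x-d_0')/(x-d_0)$. The slope $d$ of $P_iP_j$ satisfies $\psi(d)=\zeta a/(\xi a')$, so $\psi(d)^r$ is independent of $\zeta,\xi$. The pair $\{i,j\}$ is simple, and Lemma 1 gives
$$\frac{d-\tau}{d-\tau'}=\kappa_1\psi(d)^{1-r}=\kappa_2\psi(d),$$
with $\kappa_1,\kappa_2$ independent of $\zeta,\xi$. This holds for $r\ge3$ values of $d$. Therefore
$$(x-\tau)(x-d_0)=\kappa_2(x-\tau')(x-d_0')$$
identically, and so $d_0'=\tau$.

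Thus every class other than $Q$ has slope $\tau$. No two classes are parallel, so there are exactly two. Then $k=2r$ and $m=k-e=r+2$, and $(P,D)$ is affinely equivalent to $\mathcal F_r$.

**The equality $n_2=n/2$.** If $m=2$, then $n_2\ge n-1>n/2$. If $k<m$, then (1) gives $2n_2-n\ge(m-k)(2k-1)>0$. If $k>m$, then $n_2\ge k>n/2$. So equality forces $n_2=k=m\ge3$, which is the case $e=0$ above. ∎

## 7. Proof of Theorem D

Take $c\le10^{-3}$ as in Theorem A′, and let $D$ be the set of slopes determined by $P$. Every $u_i$ is zero, so $t_i=m-k+1$. This is at least $1$ by Lemma 2(a). If $m=k$, the case $e=0$ of §6 applies.

Otherwise $1\le m-k\le ck$. Then $k\ge1000$, $n\le3k$ and $n_2\le2ck^2\le cn^2$. By Theorem A′, $(P,D)$ is affinely equivalent to a modification of a model, of size at most $4cn<k/50$.

Such a modification of $\mathcal B_N^+$, $\mathcal F_N$ or $\mathcal F_N^+$ contains three collinear points. So the model is $\mathcal B_N$. Fewer than $N/2-1$ points were deleted, so all $N$ of its slopes are still determined. Hence $m=N$.

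Finally, if $P$ is real, the affine map onto vertices of the real regular $m$-gon sends three noncollinear real points to real points. It is therefore real. ∎
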